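\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsmath,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\bxi}{\bm{\xi}}
\newenvironment{proof}{\noindent{\em Proof. \ }}{\hfill$\boxtimes$\par\medskip}

\begin{document}

\title{Explicit badly approximable points on Segre varieties\\ and near misses on Veronese curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix integers $b\ge2$ and $k\ge1$, and split the series $\sum_j\pm b^{-2^j}$ into $k$ parts according to the residue of $j$ modulo $k$. We prove that, for every choice of signs, the $2^k-1$ products of distinct parts form a badly approximable vector. This gives a continuum of badly approximable points in closed form on the surface $z=xy$, and on each of its analogues of dimension $k$ in $\RR^{2^k-1}$. On the Veronese curve of any degree $n$, and in particular on Davenport's parabola, the same method loses only a power of a logarithm: the number $\xi=\sum_jb^{-(n+1)^j}$ satisfies $|P(\xi)|\gg H^{-n}(\log 3H)^{-C}$ for all non-zero integer polynomials $P$ of degree at most $n$ and height $H$.
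\end{abstract}

{\small
\noindent\emph{Key words and phrases}: badly approximable points, non-degenerate manifolds, lacunary series, Hermite--Pad\'e approximation

\medskip
\noindent\emph{AMS Subject classification}: 11J13, 11J82, 11J83
}

\section{Introduction}

Write $\|\cdot\|$ for the distance to the nearest integer. By Dirichlet's theorem, every $\mathbf{y}=(y_1,\dots,y_n)\in\RR^n$ satisfies $\max_i\|qy_i\|<q^{-1/n}$ for infinitely many $q\in\NN$. The set $\Bad_n$ of \emph{badly approximable} points consists of those $\mathbf y$ for which this is sharp up to a constant, that is,
$$
\inf_{q\in\NN}\ q^{1/n}\max_{1\le i\le n}\|qy_i\|\ >\ 0 .
$$
In 1964 Davenport \cite{Dav} asked whether $\Bad_2$ has continuum many points on the parabola. The question was answered fifty years later, for general planar curves, in \cite{BV,Ber}. An, Beresnevich and Velani \cite{ABV} then showed that the points in question form a winning set in the sense of Schmidt. Further work, including \cite{Yang,BNY}, has led to the following statement. Its first part is due to Beresnevich \cite{Ber} and its second to Datta and Shao \cite{DS}.

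\begin{known}\label{thmA}
Let $\mathcal M$ be a connected analytic submanifold of $\RR^n$ that is non-degenerate, meaning that it lies in no affine hyperplane. Then $\Bad_n\cap\mathcal M$ has full Hausdorff dimension in $\mathcal M$, and it is hyperplane absolute winning.
\end{known}

Badly approximable points on manifolds are therefore abundant. However, the proofs obtain them from Cantor constructions or games, and give no formula for any of them. The classical explicit examples, going back to Perron \cite{Per}, come from bases of real number fields of degree $n+1$. These are only countable in number, which is the reason for the form of Davenport's question.

In dimension one the situation is better, thanks to continued fractions. Kmo\v sek \cite{Kmo} and Shallit \cite{Sha} even found examples that are given by their digits.

\begin{known}\label{thmB}
For every integer $b\ge2$, the number $\sum_{j\ge0}b^{-2^j}$ belongs to $\Bad_1$.
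\end{known}

\noindent Series of this kind with arbitrary signs were treated by van der Poorten and Shallit \cite{PS}. The purpose of this paper is to carry Theorem~\ref{thmB} over to the setting of Theorem~\ref{thmA}.

\subsection{Lacunary series and our results}

For $k\ge1$, the \emph{Segre variety} $\mathcal S_k\subset\RR^{2^k-1}$ is the image of the map
$$
\sigma_k(x_1,\dots,x_k):=\Big(\prod_{l\in J}x_l\Big)_{\emptyset\ne J\subset\{1,\dots,k\}} .
$$
It is a non-degenerate manifold of dimension $k$. For example, $\mathcal S_1=\RR$ and $\mathcal S_2$ is the surface $z=xy$.

\begin{theorem}\label{thm1}
Let $b\ge2$ and $k\ge1$ be integers, let $(\varepsilon_j)_{j\ge0}$ be any sequence of signs $\pm1$, and put
$$
\xi_l:=\sum_{\substack{j\ge0\\ j\equiv l-1\ (\mathrm{mod}\ k)}}\varepsilon_j\,b^{-2^j}\qquad(1\le l\le k).
$$
Then $\sigma_k(\xi_1,\dots,\xi_k)$ is badly approximable.
\end{theorem}

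\noindent{\em Remark 1.} The case $k=1$ contains Theorem~\ref{thmB}. The case $k=2$ says, for instance, that
$$
(\alpha,\beta,\alpha\beta)\in\Bad_3\qquad\text{for}\qquad\alpha=\sum_{j\ge0}2^{-4^j},\quad\beta=\sum_{j\ge0}4^{-4^j}.
$$
Neither $\alpha$ nor $\beta$ is badly approximable on its own, as their partial sums show. Different sequences of signs give different points, so the theorem exhibits continuum many points of $\Bad_{2^k-1}\cap\mathcal S_k$.

\medskip

For the Veronese curve $\{(x,x^2,\dots,x^n):x\in\RR\}$ we prove the following. Throughout, $H(P)$ denotes the largest absolute value of the coefficients of a polynomial $P$.

\begin{theorem}\label{thm2}
Let $b\ge2$ and $n\ge1$ be integers, let $(a_j)_{j\ge0}$ be a bounded sequence of non-zero integers, and put
$$
\xi:=\sum_{j\ge0}a_j\,b^{-(n+1)^j}.
$$
Then there are constants $c>0$ and $C\ge0$ such that
$$
\max_{1\le i\le n}\|q\xi^i\|\ \ge\ \frac{c}{q^{1/n}(\log3q)^C}
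\qquad\text{and}\qquad
|P(\xi)|\ \ge\ \frac{c}{H(P)^n(\log3H(P))^C}
$$
for all $q\in\NN$ and all non-zero $P\in\ZZ[X]$ of degree at most $n$.
\end{theorem}

\noindent{\em Remark 2.} The second inequality has the shape of the one that holds for almost every real number, where by Bernik's theorem \cite{Bernik} any $C>1$ is admissible. By comparison, Mahler's classical measure for $e$ \cite{Mah32} loses a factor $\exp(O(\log H/\log\log H))$. For $n\ge2$ the numbers in Theorem~\ref{thm2} are transcendental by Roth's theorem.

\medskip

Recall that Mahler's exponent $w_m(\xi)$ is the supremum of the $w$ for which $0<|P(\xi)|<H(P)^{-w}$ has infinitely many solutions $P\in\ZZ[X]$ of degree at most $m$. For the number $\xi$ of Theorem~\ref{thm2}, the partial sums give $w_1(\xi)\ge n$ and the theorem gives $w_n(\xi)\le n$. Since $w_m$ is non-decreasing in $m$, we obtain the following.

\begin{corollary}
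With $\xi$ as in Theorem~\ref{thm2}, we have $w_1(\xi)=w_2(\xi)=\dots=w_n(\xi)=n$.
\end{corollary}

\noindent The usual argument, which applies Liouville's inequality to the partial sums, gives such an equality only for $m$ up to about $n/2$; see \cite[Chapter 7]{Bug}.

\medskip

\noindent{\em Remark 3.} Theorem~\ref{thm2} falls short of an explicit solution of Davenport's problem on the parabola itself. We cannot remove the logarithm for any $n\ge2$, and we do not claim that these points are badly approximable. The source of the loss is identified in Remark~5. We also prove nothing about unequal weights, and hence nothing about Littlewood's conjecture, which motivates much of the subject.

\medskip

\noindent{\em Remark 4.} Constructing Pad\'e approximants from a functional equation and evaluating them at $1/b$ is a well-established method; see \cite{Bug11} for an example. The choice of series is suggested by Mahler's observation \cite{Mah49} that $\sum_jx^{p^j}$ is algebraic of degree $p$ in characteristic $p$. The new ingredient is the recursion \eqref{rec}, which can be viewed as a higher-dimensional substitute for the folding of continued fractions in \cite{PS,Sha}. It reaches the Hermite--Pad\'e approximant of order $m$ in $O(\log m)$ steps, with coefficients taken from a fixed finite set.

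\section{The main strategy}

Both theorems are special cases of a single statement, which we now formulate.

\subsection{A common framework}

Fix integers $k\ge1$ and $N_1,\dots,N_k\ge2$, and put
$$
d_1:=1,\qquad d_l:=N_1\cdots N_{l-1},\qquad N:=N_1\cdots N_k,\qquad n:=N-1 .
$$
Each integer $0\le i\le n$ has a unique expansion $i=\sum_li_ld_l$ with $0\le i_l<N_l$. For $X=(X_1,\dots,X_k)$ we write
$$
X^{[i]}:=X_1^{i_1}\cdots X_k^{i_k},
$$
and we extend this notation to all $i\in\ZZ$ by reducing $i$ modulo $N$. Let $V$ be the real vector space with basis $X^{[0]},\dots,X^{[n]}$, and let $V_\ZZ$ be the set of its elements with integer coefficients. Thus $V$ consists of the polynomials of degree less than $N_l$ in each variable $X_l$. In particular, it is invariant under translations of $X$.

Fix also an integer $b\ge2$ and a bounded family of non-zero integers $a_{l,\nu}$, where $1\le l\le k$ and $\nu\ge0$. Define $\bxi=(\xi_1,\dots,\xi_k)$ by
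$$
\xi_l:=\sum_{\nu\ge0}a_{l,\nu}\,b^{-d_lN^\nu}.
$$
We speak of the \emph{unimodular case} when all $N_l$ equal $2$ and all $a_{l,\nu}$ equal $\pm1$. All constants below, including those implied by $\ll$ and $\gg$, may depend on the data just fixed.

\begin{theorem}\label{main}
There are constants $c>0$ and $C\ge0$ such that
\begin{align}
\max_{1\le i\le n}\|q\,\bxi^{[i]}\|\ &\ge\ c\,q^{-1/n}(\log3q)^{-C}&&\text{for all }q\in\NN,\label{sim}\\[1ex]
|P(\bxi)|\ &\ge\ c\,H(P)^{-n}(\log3H(P))^{-C}&&\text{for all }P\in V_\ZZ\setminus\{0\}.\label{dual}
\end{align}
In the unimodular case one can take $C=0$.
\end{theorem}

Theorem~\ref{thm2} is the case $k=1$. Theorem~\ref{thm1} is the unimodular case, in which $d_lN^\nu=2^{k\nu+l-1}$.

\subsection{Complete systems of small polynomials}

The work lies in producing, at every scale, a basis of $V$ whose members are all essentially as small at $\bxi$ as Dirichlet's theorem predicts.

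\begin{proposition}\label{prop}
There are constants $\Lambda\ge1$ and $C_0\ge0$ with the following property. For every $h\in\NN$ there exist linearly independent $P_0,\dots,P_n\in V_\ZZ$ such that
$$
H(P_j)\le\Lambda_h\,b^h\qquad\text{and}\qquad|P_j(\bxi)|\le\Lambda_h\,b^{-nh}\qquad(0\le j\le n),
$$
where $\Lambda_h:=\Lambda h^{C_0}$. In the unimodular case one can take $C_0=0$.
\end{proposition}

\subsubsection{Proof of Theorem \ref{main} modulo Proposition \ref{prop}}

We show that $C:=n(n+1)C_0$ is admissible.

Let $q\in\NN$ and let $\eta$ be the left hand side of \eqref{sim}. Put $p_0:=q$, and for $1\le i\le n$ let $p_i$ be an integer nearest to $q\bxi^{[i]}$. Take the least $h\in\NN$ with $b^{nh}\ge2q\Lambda_h$. By minimality,
$$
b^h\le b\,(2q\Lambda_h)^{1/n},\qquad\text{and hence}\qquad h\ll\log3q .
$$
The polynomials given by Proposition~\ref{prop} span $V$. So one of them, say $P_j=\sum_iu_iX^{[i]}$, satisfies $\sum_iu_ip_i\ne0$. This sum is an integer, and therefore
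$$
1\ \le\ \Big|\sum_{i=0}^nu_ip_i\Big|\ \le\ q|P_j(\bxi)|+nH(P_j)\eta\ \le\ \frac12+n\Lambda_hb^h\eta .
$$
It follows that $\eta\gg q^{-1/n}\Lambda_h^{-1-1/n}$, which gives \eqref{sim}.

Next let $P\in V_\ZZ$ be non-zero, of height $H$. Take the least $h\in\NN$ with $b^h>N!\,H\Lambda_h^n$. This time
$$
b^h\le b\,N!\,H\Lambda_h^n,\qquad\text{and hence}\qquad h\ll\log3H .
$$
Complete $P$ to a basis of $V$ using $n$ of the polynomials $P_j$. The coefficient matrix of this basis has a non-zero integer determinant. Replacing the column of constant terms by the column of values at $\bxi$ does not change the determinant. On expanding it we find that
$$
1\ \le\ N!\,\max\big\{|P(\bxi)|(\Lambda_hb^h)^n,\ H\Lambda_h^nb^{-h}\big\}.
$$
By the choice of $h$, the second term in the maximum is less than $1/N!$. Thus
$$
|P(\bxi)|\ \gg\ (\Lambda_hb^h)^{-n}\ \gg\ H^{-n}\Lambda_h^{-n(n+1)},
$$
which gives \eqref{dual}.\hfill$\boxtimes$

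\section{Preliminaries for Proposition \ref{prop}}

In this section $a=(a_1,\dots,a_k)$ is a vector of non-zero integers and $U=(U_1,\dots,U_k)$ is a vector of variables. For $i\in\ZZ$ and $0\le s\le n$, let $\mu(s,i)\in\ZZ$ be the coefficient of $U^{[s]}$ in $(U-a)^{[i]}$. We need to understand the minors
$$
\Delta_r(i):=\det\big(\mu(s,i+j)\big)_{0\le s,j<r}\qquad(0\le r\le N),
$$
with the convention $\Delta_0(i)=1$. Since $\mu(s,i)$ is $N$-periodic in $i$, the columns of such a minor may wrap around from $n$ to $0$.

\begin{lemma}\label{minors}
All the minors $\Delta_r(i)$ are non-zero. If $N_l=2$ and $a_l=\pm1$ for every $l$, then they all equal $\pm1$.
\end{lemma}

\begin{proof}
For the first assertion we work over $\FF=\QQ$. For the second we work over $\FF=\ZZ/p\ZZ$, where $p$ is an arbitrary prime. By an \emph{arc} of length $r$ modulo $N$ we mean the set of residues in $\{0,\dots,N-1\}$ of $r\le N$ consecutive integers. In both cases it suffices to prove the following.
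\begin{quote}
$(*)$ \ Let $I$ be an arc of length $r$ modulo $N$, and let $G=\sum_{i\in I}c_i(U-a)^{[i]}$ with $c_i\in\FF$. If the coefficient of $U^{[s]}$ in $G$ vanishes for all $0\le s<r$, then all the $c_i$ vanish.
\end{quote}

Suppose that $k=1$. Then the hypothesis says that $\sum_{i\in I}c_iY^i$ has a zero of order at least $r$ at $Y=-a$. If $\FF=\QQ$, we apply the operators $(Y\,d/dY)^s$ to obtain
$$
\sum_{i\in I}c_i(-a)^i\,i^s=0\qquad(0\le s<r).
$$
This is a Vandermonde system and $a\ne0$, so all the $c_i$ vanish. If $\FF=\ZZ/p\ZZ$, then $N=2$ and $a=\pm1$. The claim holds because neither $1$ nor $Y$ vanishes at $-a$, and a non-zero polynomial of degree at most $1$ has no double zero.

Now let $k\ge2$ and argue by induction. Put $N':=N/N_1$, $U':=(U_2,\dots,U_k)$ and $a':=(a_2,\dots,a_k)$, and use the bracket notation for $U'$ with respect to $N_2,\dots,N_k$. Write $r=N_1r'+r_1$ with $0\le r_1<N_1$. On sorting the elements $i=i_1+N_1i'$ of $I$ according to $i_1$, we obtain
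$$
G=\sum_{i_1=0}^{N_1-1}(U_1-a_1)^{i_1}\,G_{i_1},\qquad
G_{i_1}:=\sum_{i'\in I(i_1)}c_{i_1+N_1i'}\,(U'-a')^{[i']}.
$$
Here $I(i_1)$ is an arc modulo $N'$. Its length is $r'+1$ when $i_1$ lies in a certain arc $J$ of length $r_1$ modulo $N_1$, and it is $r'$ otherwise.

Let $0\le s'<r'$. Then $s_1+N_1s'<r$ for every $0\le s_1<N_1$. So the coefficient of $U'^{[s']}$ in $G$, which is a polynomial in $U_1$, is zero. The powers of $U_1-a_1$ are linearly independent, and hence the coefficient of $U'^{[s']}$ vanishes in every $G_{i_1}$. By the induction hypothesis, all the $c_i$ occurring in $G_{i_1}$ vanish when $i_1\notin J$. If $r_1=0$ we are done.

If $r_1>0$, then $r'<N'$. Let $g_{i_1}$ be the coefficient of $U'^{[r']}$ in $G_{i_1}$. The hypothesis for $N_1r'\le s<r$ says that $\sum_{i_1\in J}g_{i_1}(U_1-a_1)^{i_1}$ is divisible by $U_1^{r_1}$. By the case $k=1$, we have $g_{i_1}=0$ for all $i_1\in J$. The induction hypothesis, now for arcs of length $r'+1$, shows that the remaining $c_i$ vanish. This proves $(*)$.
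\end{proof}

\begin{corollary}\label{gamma}
For every $m\in\ZZ$ and $0\le r\le n$ there are unique rational numbers $\gamma_j=\gamma_j(a,m,r)$, $0\le j\le r$, such that
\begin{equation}\label{interp}
\sum_{j=0}^r\gamma_j\,(U-a)^{[m+j]}\ =\ U^{[r]}+\sum_{r<s\le n}\beta_s\,U^{[s]}
\end{equation}
for some $\beta_s\in\QQ$. They depend on $m$ only through its residue modulo $N$. If $N_l=2$ and $a_l=\pm1$ for every $l$, then all the $\gamma_j$ are integers and $|\gamma_0|=|\gamma_r|=1$.
\end{corollary}

\begin{proof}
Comparing the coefficients of $U^{[0]},\dots,U^{[r]}$ gives a square linear system with integer coefficients and determinant $\Delta_{r+1}(m)$. By Cramer's rule, $\Delta_{r+1}(m)\gamma_j\in\ZZ$ for all $j$, and
$$
\gamma_0=\pm\frac{\Delta_r(m+1)}{\Delta_{r+1}(m)},\qquad\gamma_r=\frac{\Delta_r(m)}{\Delta_{r+1}(m)} .
$$
Now apply Lemma~\ref{minors}.
\end{proof}

\noindent{\em Remark 5.} For the parabola we have $k=1$, $N=3$ and $\Delta_2(2)=2a$. Minors of this kind, which are not units, are the only cause of the logarithm in Theorem~\ref{thm2}.

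\section{Proof of Proposition \ref{prop}}

We first replace $1/b$ by a variable $x$ and construct approximants to power series. We then return to $x=1/b$ and estimate them.

\subsection{The approximants}

For $\nu\ge0$ put $a^{(\nu)}:=(a_{1,\nu},\dots,a_{k,\nu})$, and let $f^{(\nu)}=(f^{(\nu)}_1,\dots,f^{(\nu)}_k)$ be given by
$$
f_l^{(\nu)}(x):=\sum_{j\ge0}a_{l,\nu+j}\,x^{d_lN^j}.
$$
Then $\bxi=f^{(0)}(1/b)$, and
\begin{equation}\label{fe}
f_l^{(\nu)}(x)-a_{l,\nu}\,x^{d_l}=f_l^{(\nu+1)}(x^N).
\end{equation}
We list the relevant monomials in $x$ and $X$ as a single sequence:
$$
e_{Nh+i}(x,X):=x^hX^{[i]}\qquad(h\ge0,\ 0\le i\le n).
$$

The polynomials $R_M^{(\nu)}(x,X)$ are defined by induction on $M\ge0$, for all $\nu$ at once. For $0\le M\le n$ we put $R_M^{(\nu)}:=X^{[M]}$. For $M\ge N$ we write $M=Nm+r$ with $m\ge1$ and $0\le r\le n$, and put
\begin{equation}\label{rec}
R_M^{(\nu)}(x,X):=\sum_{j=0}^r\gamma_j\;x^{r-j}\,R_{m+j}^{(\nu+1)}(x^N,Y),
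\end{equation}
where
$$
Y_l:=X_l-a_{l,\nu}\,x^{d_l}\qquad\text{and}\qquad\gamma_j:=\gamma_j(a^{(\nu)},m,r).
$$
The definition is legitimate because $m+r<M$.

\begin{lemma}\label{pade}
For all $M,\nu\ge0$ the following hold.
\begin{itemize}
\item[(1)] The difference $R_M^{(\nu)}-e_M$ is a rational linear combination of the monomials $e_g$ with $0\le g\le M-n$.
\item[(2)] The power series $R_M^{(\nu)}\big(x,f^{(\nu)}(x)\big)$ is divisible by $x^M$.
\end{itemize}
\end{lemma}

\noindent The gap of length $n$ below $e_M$ in Part (1) is what makes the induction close. Because of it, the lower terms never have to be corrected.

\medskip

\begin{proof}
If $M\le n$, then $R_M^{(\nu)}=e_M$, and Part (2) holds because $f_l^{(\nu)}$ is divisible by $x^{d_l}$. Let $M=Nm+r\ge N$ and assume the lemma for all smaller indices.

By \eqref{fe}, substituting $X=f^{(\nu)}(x)$ turns $Y$ into $f^{(\nu+1)}(x^N)$. The $j$th term of \eqref{rec} then vanishes to order at least
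$$
r-j+N(m+j)=M+nj .
$$
This proves Part (2).

For Part (1) put $U_l:=X_l/x^{d_l}$, so that $Y_l=x^{d_l}(U_l-a_{l,\nu})$. We have the two identities
\begin{align}
e_g(x^N,Y)&=x^g\,(U-a^{(\nu)})^{[g]}&&(g\ge0),\label{id1}\\
x^t\,U^{[s]}&=x^{t-s}X^{[s]}=e_{Nt-ns}(x,X)&&(0\le s\le\min\{t,n\}).\label{id2}
\end{align}
Every expression below is a polynomial in $x$ and $X$, so terms $x^tU^{[s]}$ with $s>t$ do not occur.

Consider first the contribution to \eqref{rec} of the leading monomials $e_{m+j}$. By \eqref{id1} and \eqref{interp} it equals
$$
x^{m+r}\sum_{j=0}^r\gamma_j\,(U-a^{(\nu)})^{[m+j]}\ =\ x^{m+r}U^{[r]}+\sum_{r<s\le n}\beta_s\,x^{m+r}U^{[s]} .
$$
By \eqref{id2}, the first term on the right is $e_M$. The other terms are multiples of monomials with index $M-n(s-r)\le M-n$.

The rest of \eqref{rec} is a linear combination of terms $x^{r-j}e_g(x^N,Y)$ with $g\le m+j-n$. By \eqref{id1}, each of these is a linear combination of terms $x^tU^{[s]}$ with $t\le m+r-n$. By \eqref{id2}, and since $r\le n$, their indices are at most
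$$
N(m+r-n)\ \le\ Nm+r-n\ =\ M-n .
$$
This proves Part (1).
\end{proof}

\begin{corollary}\label{det}
Let $h\in\NN$, and for $0\le j\le n$ write $R^{(0)}_{Nh+j}=\sum_{i=0}^nA_{j,i}(x)X^{[i]}$. Then each $A_{j,i}$ has degree at most $h$, and $\det(A_{j,i})=x^{Nh}$.
\end{corollary}

\begin{proof}
By Part (1) of Lemma~\ref{pade}, the degrees are at most $h$, and the coefficients of $x^h$ form a triangular matrix with ones on the diagonal. So the determinant is a monic polynomial of degree $Nh$. It is unchanged if we replace the column $(A_{j,0})_j$ by the column of power series $R^{(0)}_{Nh+j}(x,f^{(0)}(x))$. By Part (2), it is therefore divisible by $x^{Nh}$.
\end{proof}

\subsection{The estimates}

The vectors $a^{(\nu)}$ range over a finite set, so only finitely many numbers $\gamma_j$ appear in \eqref{rec}. Let $D\in\NN$ be their least common denominator, and let $\Gamma\ge1$ bound their absolute values. In the unimodular case $D=1$. Put
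$$
x_\nu:=b^{-N^\nu},\qquad
\kappa_\nu:=\begin{cases}1+2\Gamma x_\nu&\text{in the unimodular case,}\\ N\Gamma&\text{otherwise.}\end{cases}
$$
Since $x_\nu\le1/2$, and since $|\gamma_0|=|\gamma_r|=1$ in the unimodular case, the coefficients in \eqref{rec} always satisfy
\begin{equation}\label{kappa}
\sum_{j=0}^r|\gamma_j|\,x_\nu^{r-j}\le\kappa_\nu\qquad\text{and}\qquad\sum_{j=0}^r|\gamma_j|\,x_\nu^{nj}\le\kappa_\nu .
\end{equation}

The translation in \eqref{rec} disappears once each polynomial is centred at the point that it approximates. Let $\bxi^{(\nu)}:=f^{(\nu)}(x_\nu)$, and define $S_M^{(\nu)}\in V$ by
$$
S_M^{(\nu)}(X):=R_M^{(\nu)}\big(x_\nu,\ \bxi^{(\nu)}+X\big).
$$
In view of \eqref{fe} and the relation $x_{\nu+1}=x_\nu^N$, the recursion becomes
\begin{equation}\label{recS}
S_M^{(\nu)}=\sum_{j=0}^r\gamma_j\,x_\nu^{r-j}\,S_{m+j}^{(\nu+1)}\qquad(M=Nm+r\ge N).
\end{equation}
The $l$th coordinate of $\bxi^{(\nu)}$ is $O(x_\nu^{d_l})$, uniformly in $\nu$. Hence there is a constant $B\ge1$ such that
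\begin{equation}\label{base}
H\big(S_M^{(\nu)}\big)\le B\qquad\text{and}\qquad\big|S_M^{(\nu)}(0)\big|\le B\,x_\nu^M\qquad(0\le M\le n,\ \nu\ge0).
\end{equation}

\begin{lemma}\label{size}
Let $K,M,\nu\ge0$ be integers with $M-n<N^K$. Then $D^KR_M^{(\nu)}$ has integer coefficients, and
$$
H\big(S_M^{(\nu)}\big)\le B\prod_{\lambda=\nu}^{\nu+K-1}\kappa_\lambda,\qquad
\big|S_M^{(\nu)}(0)\big|\le B\,x_\nu^M\prod_{\lambda=\nu}^{\nu+K-1}\kappa_\lambda .
$$
\end{lemma}

\begin{proof}
We use induction on $K$. If $M\le n$, which is automatic when $K=0$, then the assertions follow from \eqref{base} and the definition of $R_M^{(\nu)}$. Otherwise $K\ge1$ and $M=Nm+r$ as in \eqref{rec}. For $0\le j\le r$ we have
$$
m+j-n\ \le\ m+r-n\ \le\ \frac{M-n}{N}\ <\ N^{K-1}.
$$
So the induction hypothesis applies to the triples $(K-1,\,m+j,\,\nu+1)$.

Integrality now follows from \eqref{rec}. The bound for the height follows from \eqref{recS} and the first inequality in \eqref{kappa}. The bound for the value at $0$ follows from \eqref{recS} and the second inequality in \eqref{kappa}, because
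$$
x_\nu^{r-j}\,x_{\nu+1}^{m+j}=x_\nu^M\,x_\nu^{nj}.
$$
\end{proof}

We can now finish the proof of Proposition~\ref{prop}. Given $h\in\NN$, let $K$ be the least integer with $N^K>Nh$, so that $N^K\le N^2h$. Define
$$
P_j(X):=D^K\,b^h\,R^{(0)}_{Nh+j}(1/b,X)\qquad(0\le j\le n).
$$
By Lemma~\ref{size} and the degree bound in Corollary~\ref{det}, these polynomials belong to $V_\ZZ$. They are linearly independent, since the determinant in Corollary~\ref{det} does not vanish at $x=1/b$.

Furthermore, $P_j(X)=D^Kb^h\,S^{(0)}_{Nh+j}(X-\bxi)$, and translation by $\bxi$ is a fixed linear map of $V$. With $\Pi_K:=D^K\kappa_0\cdots\kappa_{K-1}$, Lemma~\ref{size} therefore gives
$$
H(P_j)\ll\Pi_K\,b^h\qquad\text{and}\qquad|P_j(\bxi)|\ll\Pi_K\,b^{h-Nh}=\Pi_K\,b^{-nh}.
$$
In the unimodular case,
$$
\Pi_K\ \le\ \prod_{\nu\ge0}\big(1+2\Gamma b^{-N^\nu}\big)\ <\ \infty,
$$
so we may take $C_0=0$. In all other cases $\Pi_K=(DN\Gamma)^K\ll h^{C_0}$ with $C_0:=\log(DN\Gamma)/\log N$. This proves Proposition~\ref{prop}, and with it Theorems~\ref{thm1} and~\ref{thm2}.\hfill$\boxtimes$

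\end{document}
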